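\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gh}{\widehat g}
\newcommand{\Dh}{\widehat D}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf The limits of $M$-estimation for divergence functionals\\ and the likelihood ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex risk minimization estimates a likelihood ratio and the Kullback--Leibler divergence at optimal rates when the ratio lies in a class with entropy exponent $\gamma<2$. We show that for $\gamma>2$ no $M$-estimator does so, whatever its criterion. The criterion may be non-convex, non-additive or random, no limit is placed on computation, and up to $e^{\sqrt n}$ such estimators may be combined adaptively. The best rate attainable in this way is $n^{-1/\gamma}$, and convex risk minimization attains it. The minimax rate is $n^{-2/(2+\gamma)}$. For every bounded symmetric convex class we also determine, up to logarithms, the best risk of $M$-estimation over small enlargements of the class. In the Gaussian sequence model it is the fixed point of the localized Gaussian width, which is the classical upper bound for least squares. Finally, one layer of rectifiers on top of any such class makes the divergence as hard to estimate as the ratio, for all estimators.
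\end{abstract}

\section{Introduction}

The Kullback--Leibler (KL) divergence and the likelihood ratio are needed whenever two samples have to be compared, as in testing, in measuring dependence, and in fitting generative models. Both can be estimated without estimating either density. One chooses a class $\G$ of candidate ratios and maximizes over it an empirical version of a variational formula for the divergence. This method, analyzed by Nguyen, Wainwright and Jordan~\cite{NWJ}, requires only the ability to optimize over $\G$. For that reason it underlies many neural estimators~\cite{fGAN,MINE}.

Its optimality theory stops at the Donsker threshold. Suppose that the entropy of $\G$ at scale $\delta$ is of order $\delta^{-\gamma}$. For $\gamma<2$, the paper~\cite{NWJ} obtains the rate $n^{-2/(2+\gamma)}$ for the squared error of the ratio and the rate $n^{-1/2}$ for the divergence. For $\alpha$-smooth functions of $d$ variables this requires $\alpha>d/2$. That paper leaves the other regime open, and it asks how the choice of criterion affects the estimate.

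For $\gamma>2$, Birg\'e and Massart~\cite{BM93} showed that maximum likelihood and least squares can be slower than the minimax rate; see also~\cite{KGGS}. Minimax rates are attained by estimators built from nets of the class~\cite{LeCam,Birge,YB,RST}. Much work has sought general procedures that improve on empirical risk minimization~\cite{BBS,BartlM}. Kur, Putterman and Rakhlin~\cite{KPR} showed that the defect of least squares is its bias, and called for debiasing methods. Neykov~\cite{Neykov25} gave efficient, nearly minimax estimators for certain convex bodies, with conditional evidence that this is impossible for all of them. For the divergence, smooth functionals of a density admit the parametric rate down to $\alpha=d/4$~\cite{BR,BM95}, by methods that use the linear structure of the class. If only the error of a pilot estimate is known, first-order corrections cannot be improved~\cite{BKW}. These results do not say whether some better criterion, optimized over the same class, would be minimax.

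In this paper we show that there is no such criterion. We use only one property of optimization: if the selected function belongs to a smaller class, then it is also selected from that class. This property alone forces the rate $n^{-1/\gamma}$, for both the ratio and the divergence. Thus the original convex estimator is rate-optimal among all $M$-estimators, and the gap found by Birg\'e and Massart belongs to $M$-estimation itself.

Our second contribution applies to each class separately. We give two explicit functionals of the shattering dimension, one governing the minimax risk and the other the best risk of $M$-estimation. In the Gaussian sequence model, the second is replaced by the fixed point of the localized Gaussian width. This quantity is the standard upper bound for least squares, and it can exceed the minimax risk by a power of the dimension. We show that it is a lower bound for every $M$-estimator, up to a logarithm and a small enlargement of the class.

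Our third contribution concerns all estimators. For a class formed by applying one layer of rectifiers to a base class, the divergence is no easier than the ratio. For such classes the threshold $\alpha=d/2$ of~\cite{NWJ} cannot be lowered.

The idea of hiding a point in a convex set from an algorithm that can only query it is familiar from oracle lower bounds~\cite{Brieden,HK}. Here the queries may have arbitrary objectives, and may depend on data that reveal the hidden point. Our argument is an exact symmetry. We write the true ratio as a function independent of the data plus a small correction, and place independent copies of that function in the class. Adding the truth to the resulting class then rarely changes any optimum.

Section~\ref{sec:setup} defines the estimators. Section~\ref{sec:rates} states and proves the main results. Section~\ref{sec:ext} treats other divergences, bracketing entropy and the Gaussian model, and Section~\ref{sec:conc} concludes.

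\medskip
\noindent{\bf Notation:} We write $Pf=\int f\,dP$, $\|f\|^2=Qf^2$ and $\ell=\log(en)$. The constants $c,C>0$ depend at most on $\gamma$ and may change from line to line. Let $N(\delta,\G,\mu)$ be the number of closed $L_2(\mu)$ balls of radius $\delta$, with arbitrary centers, needed to cover $\G$. The uniform entropy $H_\G(\delta)$ is the supremum of $\log N(\delta,\G,\mu)$ over finitely supported probability measures $\mu$. We write $H^n_\G(\delta)$ when $\mu$ is restricted to at most $2n$ atoms. As usual, we assume that all maps are measurable, that the indicated maxima are attained, and that restrictions of classes to finite sets are closed.

\section{$M$-estimators for the divergence and the density ratio}\label{sec:setup}

\subsection{The variational estimator}

The data $Z$ consist of independent samples of size $n$ from distributions $P$ and $Q$ on a space $\X$, with empirical measures $P_n$ and $Q_n$. Put $g_0=dP/dQ$ and $D=P\log g_0$. Throughout, $g_0$ and all candidate ratios take values in $[1/2,3/2]$. The identity $D=\sup_{g>0}\{P\log g-Qg+1\}$ leads to the estimator E1 of~\cite{NWJ}:
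\begin{equation}\label{eq:E1}
\gh\in\operatorname*{argmax}_{g\in\G}\,\{P_n\log g-Q_ng\},\qquad \Dh=P_n\log\gh-Q_n\gh+1 .
\end{equation}
The \emph{ratio risk} and the \emph{divergence risk} of an estimator on $\G$ are the suprema of
\[
\E\|\gh-g_0\|^2\qquad\text{and}\qquad \E|\Dh-D|
\]
over all pairs $(P,Q)$ with $g_0\in\G$. For functions with values in $[1/2,3/2]$, the first loss is equivalent to the squared Hellinger loss of~\cite{NWJ}.

\subsection{General $M$-estimators}

Our lower bounds use finite sample spaces, so it suffices to define general $M$-estimators when $\X$ is finite.

\begin{definition}
A \emph{selection rule} $S$ assigns to each nonempty compact convex set $\G\subset\R^\X$ a point $S(\G)\in\G$, in such a way that
\begin{equation}\label{eq:iia}
S(\G)\in\G'\subset\G\quad\Longrightarrow\quad S(\G')=S(\G).
\end{equation}
A \emph{$T$-stage $M$-estimator}, given data $Z$ and a class $\G$, obtains $S_1(\G),\dots,S_T(\G)$ in turn. The rule $S_t$ is an arbitrary function of $Z$, of an independent random seed, and of the earlier selections. The output $(\gh,\Dh)$ is an arbitrary function of $Z$, the seed and all $T$ selections.
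\end{definition}

Property~\eqref{eq:iia} is known in choice theory as independence of irrelevant alternatives~\cite{Chernoff}. The output $\gh$ need not belong to $\G$. In our lower bounds the estim��ator may also depend on $n$, $\gamma$, $\X$ and $Q$.

\begin{example}
Minimizing any lower semicontinuous criterion, with ties broken lexicographically, is a selection rule. Hence E1 has one stage, as does its analogue for any other $f$-divergence or any other contrast. A draw from the posterior under a fixed prior conditioned on $\G$ also has one stage: generate a sequence from the unconstrained posterior, and select its first term in $\G$ (or the lexicographically first point of $\G$ if there is none). Bagging, bootstrap bias correction, cross-validation, boosting and projected gradient methods have one stage for each constrained fit.
\end{example}

The essential restriction is that the class enters only as the set over which one optimizes. A criterion that contains an explicit net of $\G$, or an inner supremum over $\G$, is not covered. Some such restriction is necessary, since a criterion that is infinite off a suitable net of one known class is minimax for that class.

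\section{Convergence rates}\label{sec:rates}

\subsection{Classes with polynomial entropy}

Let $\mathfrak G_\gamma$ be the collection of convex classes with $H_\G(\delta)\le\delta^{-\gamma}$ for all $\delta>0$.

\begin{theorem}\label{thm:entropy}
Let $\gamma>2$. Each of the following statements holds for the ratio risk and for the divergence risk.
\begin{enumerate}
\item[(a)] On every $\G\in\mathfrak G_\gamma$, the risk of E1 is at most $Cn^{-1/\gamma}$.
\item[(b)] For every $n$ there is a finite space $\X$ on which every $T$-stage $M$-estimator with $T\le e^{\sqrt n}$ has risk at least $cn^{-1/\gamma}$ on some $\G\in\mathfrak G_\gamma$.
\item[(c)] On every $\G\in\mathfrak G_\gamma$ the minimax risk is at most $Cn^{-2/(2+\gamma)}$. For every $n$, it is at least $cn^{-2/(2+\gamma)}$ on some $\G\in\mathfrak G_\gamma$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:} The main statement is (b). The upper bounds are standard, and the two exponents are familiar from regression~\cite{BM93,RST}. Since $1/\gamma<2/(2+\gamma)$, no $M$-estimator is minimax over $\mathfrak G_\gamma$, and no change of criterion improves the rate of E1. Some limit on $T$ is needed, because a net can be built by repeatedly selecting the point of $\G$ farthest from those already chosen.

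\subsection{Arbitrary classes}

Let $\F$ be any symmetric convex class of functions bounded by $1/4$. Let $V(\delta)$ be the largest $k\le n$ for which the restriction of $\F$ to some $k$ points contains the cube $[-\delta,\delta]^k$. Define
\begin{equation}\label{eq:rho}
\varepsilon_n^2=\sup_{\delta>0}\min\Big\{\frac{V(\delta)}n,\ \delta^2\Big\},\qquad
\rho_n=\sup_{\delta>0}\min\Big\{\frac{V(\delta)}n,\ \delta\sqrt{\frac{V(\delta)}n}\Big\}.
\end{equation}
Then $\varepsilon_n^2\le\rho_n\le1/4$. An \emph{enlargement of size $J$} is a convex class $\G$ of functions on a subset $S\subset\X$ such that
\[
1+\F|_S\ \subset\ \G\ \subset\ 1+\F|_S+\conv(U),
\]
where $U$ consists of at most $J$ functions bounded by $\sqrt{\rho_n}$.

\begin{theorem}\label{thm:every}
Suppose that $n\rho_n\ge4$, and let $J\ge2$.
\begin{enumerate}
\item[(a)] If $\log J\le n\rho_n$, then E1 has ratio risk at most $C\ell^{3/2}\rho_n$ on every enlargement of size $J$.
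\item[(b)] There is a finite set $S\subset\X$ on which, for every $T$, every $T$-stage $M$-estimator has ratio risk at least $c\rho_n/\ell$ on some enlargement of size $12Tn$. The estimator may depend on $\F$.
\item[(c)] On every enlargement of size $J$, the minimax ratio risk is at most $C\big(\ell\varepsilon_n^2+\sqrt{\rho_n\log J/n}\,\big)$.
\end{enumerate}
\end{theorem}

Thus, for $T$ polynomial in $n$, the quantity $\rho_n$ is the best risk of $M$-estimation up to logarithms, and E1 attains it. This risk is suboptimal whenever $\rho_n$ exceeds both $\varepsilon_n^2$ and $1/n$ by a power of $n$.

We next consider the divergence, with no restriction on the estimator. Let $\psi(s,t)=(|s+t|-|s-t|)/2$, which is computed by one layer of four rectifiers. The \emph{rectified class} on $\X\times\X$ is
\[
\G_\psi=\big\{(x,x')\mapsto1+\psi(f(x),f'(x')):\ f,f'\in\F\big\}.
\]

\begin{theorem}\label{thm:relu}
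Suppose that $n\varepsilon_n^2\ge4$. On $\G_\psi$, the minimax ratio risk lies between $c\varepsilon_n^2$ and $C\ell\varepsilon_n^2$. The minimax divergence risk lies between $c\varepsilon_n^2$ and $C(\ell\varepsilon_n^2+n^{-1/2})$. The lower bounds hold even when $Q$ is known.
\end{theorem}

\begin{example}[H\"older classes]
For a H\"older ball of smoothness $\alpha$ on $[0,1]^d$, we have $V(\delta)\asymp\min\{n,\delta^{-d/\alpha}\}$ for small $\delta$. Hence $\varepsilon_n^2\asymp n^{-2\alpha/(2\alpha+d)}$, and $\rho_n\asymp n^{-\alpha/d}$ when $\alpha<d/2$. In that regime, enlargements of polynomial size keep the minimax rate of the H\"older ball up to a logarithm. They nevertheless hold every $M$-estimator to the rate $n^{-\alpha/d}$, again up to a logarithm. On the rectified class, the divergence can be estimated at rate $n^{-1/2}$ if $\alpha>d/2$, and cannot if $\alpha<d/2$. The improvement to $d/4$ known for linear smoothness classes therefore does not survive one nonlinear layer.
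\end{example}

\subsection{Main lemmas}

The key step shows that adding the true function to a suitable random class is invisible to $M$-estimators.

\begin{lemma}\label{lem:key}
Let $B$ be a compact convex subset of $\R^\X$ containing $0$. Let $(v,Z,u)$ be random, where $v,u\in\R^\X$, the vector $u$ lies in a fixed subspace of dimension $k$, and $u$ is independent of the data $Z$. Let $u_1,\dots,u_J$ be i.i.d.\ copies of $u$, independent of $(v,Z,u)$, and put
\[
K_0=\conv\{0,u_1,\dots,u_J\}+B,\qquad K_1=\conv(K_0\cup\{v\}).
\]
Any $T$-stage $M$-estimator, run with the same data and seed on $K_0$ and on $K_1$, gives the same output except with probability at most
\[
\Pr(v-u\notin B)+\frac{T(k+1)}{J+1}.
\]
The same holds for the translates $1+K_0$ and $1+K_1$.
\end{lemma}

\begin{proof}
Insert $u$ into the list $u_1,\dots,u_J$ at an independent uniformly random position $I$, and call the result $w_0,\dots,w_J$. Since $u$ is independent of $Z$ and has the same law as the $u_i$, the index $I$ is independent of the triple formed by the list, the data and the seed.

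Run the estimator on a third class, $K_*=\conv\{0,w_0,\dots,w_J\}+B$, and let $f_1,\dots,f_T$ be the selections. By Carath\'eodory's theorem, for each $t$ there is a set $\Lambda_t$ of at most $k+1$ indices with
\[
f_t\in\conv\big(\{0\}\cup\{w_i:i\in\Lambda_t\}\big)+B .
\]
Take the first such set in a fixed order. The sets $\Lambda_t$ are functions of the list, the data and the seed. Therefore $I\in\bigcup_t\Lambda_t$ with probability at most $T(k+1)/(J+1)$.

Suppose that $I\notin\bigcup_t\Lambda_t$ and $v-u\in B$. The first condition gives $f_t\in K_0$ for every $t$. The second gives $v\in K_*$, so that $K_0\subset K_1\subset K_*$. The runs on the three classes use the same first rule, and by~\eqref{eq:iia} they all select $f_1$. They then use the same second rule and select $f_2$, and so on. Hence their outputs agree. Translation does not affect the argument.
\end{proof}

We use the lemma through two observations. First, conditionally on $(v,u_1,\dots,u_J)$, the class $K_1$ is fixed and contains $v$, and the data have their law given $v$. The run on $K_1$ is therefore a genuine instance of the estimation problem. Second, $K_0$ is independent of $(v,Z)$. The run on $K_0$ is therefore an ordinary randomized estimator, to which Bayes lower bounds apply.

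To construct $u$ we use the \emph{paired model}. Let $\X_k=\{1,\dots,k\}\times\{-1,1\}$, let $Q$ be uniform, and identify $v\in\R^k$ with the function $(j,y)\mapsto yv_j$. Then $\|v\|^2=k^{-1}\sum_jv_j^2$, and $1+v$ is the ratio of a distribution $P_v$ whenever $\max_j|v_j|\le1/2$. Let $a_j$ and $b_j$ count the occurrences of $(j,1)$ and $(j,-1)$ in the sample from $P_v$.

\begin{lemma}\label{lem:couple}
Let $v$ be uniform on $[-R,R]^k$, where $R\le1/2$, and let $Z$ be drawn from $(P_v,Q)$. There is a random vector $u$, uniform on $[-R,R]^k$ and independent of $Z$, such that
\[
|v_j-u_j|\le6R^2|a_j-b_j|+2R^3(a_j+b_j)\qquad\text{for all }j .
\]
\end{lemma}

See Appendix~\ref{app:couple} for the proof. The point is that $v$ has size $R$, while the correction has size about $R^2$.

We also need a reduction to testing. Suppose that either $g_0=1$ or $\|g_0-1\|^2\ge a$. In the second case $D\ge a/3$, because $g\log g-g+1\ge(g-1)^2/3$ on $[1/2,3/2]$. The tests that reject when $\Dh>a/6$, or when $\|\gh-1\|^2>a/4$, can err only if the corresponding loss is at least $a/6$. Hence, for either loss,
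\begin{equation}\label{eq:test}
\text{if the two error probabilities sum to at least $p$, then some risk is at least } pa/12 .
\end{equation}

\begin{lemma}\label{lem:rank}
For $\sigma,\tau\in\{-1,1\}^m$, let $1+f_{\sigma\tau}$ be likelihood ratios with respect to a fixed $Q$, satisfying
\[
Q(f_{\sigma\tau}f_{\sigma'\tau'})=R^2\langle\sigma,\sigma'\rangle\langle\tau,\tau'\rangle/m^2 .
\]
If $nR^2\le m/2$, then both minimax risks are at least $R^2/15$ on any class containing these ratios and the constant $1$.
\end{lemma}

\begin{lemma}\label{lem:upper}
Let $\G$ be any class, not necessarily convex, and write $H=H^n_\G$. Let $0<s\le t\le1$.
\begin{enumerate}
\item[(i)] Whether or not $g_0\in\G$, the estimator E1 satisfies
\[
\E\|\gh-g_0\|^2\le C\Big\{\inf_{g\in\G}\|g-g_0\|^2+t^2+\frac{1+H(t)}n+s+\frac1{\sqrt n}\int_s^t\sqrt{H(\delta)}\,d\delta\Big\}.
\]
\item[(ii)] The divergence risk of E1 is at most $C\{n^{-1/2}+s+n^{-1/2}\int_s^1\sqrt{H(\delta)}\,d\delta\}$.
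\item[(iii)] Some estimator has ratio risk at most $C\{t^2+(1+H(t))/n\}$, and divergence risk at most this quantity plus $Cn^{-1/2}$.
\end{enumerate}
\end{lemma}

These two lemmas use standard methods and are proved in Appendices~\ref{app:rank} and~\ref{app:upper}. Facts (F1)--(F5) below are stated in Appendix~\ref{app:facts}. We often use the bound $H_{A+A'}(\delta)\le H_A(\delta/2)+H_{A'}(\delta/2)$, and the fact that entropy is monotone under inclusion.

\subsection{Proof of Theorem~\ref{thm:entropy}}

For part (a), apply Lemma~\ref{lem:upper}(i) and (ii) with $s=t^2=n^{-1/\gamma}$. For the upper bound in (c), apply Lemma~\ref{lem:upper}(iii) with $t=n^{-1/(2+\gamma)}$.

For the lower bounds we need two entropy estimates. If $U$ consists of functions bounded by $R$, its Gaussian width in any $L_2(\mu)$ is at most $R\sqrt{2\log|U|}$. By (F1),
\begin{equation}\label{eq:hull}
H_{\conv U}(\delta)\le CR^2\log|U|/\delta^2 .
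\end{equation}
The entropy vanishes for $\delta\ge R$, so it is also at most $CR^\gamma\log|U|\,\delta^{-\gamma}$ for every $\delta$. Next, in the paired model, let
\[
B=\Big\{z\in\R^k:\ \max_j|z_j|\le r,\ \sum_j|z_j|\le nr\Big\}.
\]
Every $z\in B$ has $\sum_jz_j^2\le nr^2$. By the Cauchy--Schwarz inequality, the Gaussian width of $B$ in any $L_2(\mu)$ is at most $r\sqrt n$. The same reasoning gives $H_B(\delta)\le Cnr^\gamma\delta^{-\gamma}$.

\medskip
\noindent{\bf Part (b).} Use the paired model with
\[
k=100n^2,\qquad R^2=c_0n^{-1/\gamma},\qquad r=7R^2,\qquad J=10T(k+1).
\]
Take $v,u$ from Lemma~\ref{lem:couple} and $K_0,K_1$ from Lemma~\ref{lem:key}. Both classes lie in $\conv\{0,v,u_1,\dots,u_J\}+B$. Since $\log(J+2)\le C\sqrt n$, their uniform entropy is at most
\[
C\big(R^\gamma\sqrt n+nr^\gamma\big)\delta^{-\gamma}=C\big(c_0^{\gamma/2}+(7c_0)^\gamma\big)\delta^{-\gamma}.
\]
For small $c_0$ this is at most $\delta^{-\gamma}$, and $R+r\le1/2$. Thus $1+K_0$ and $1+K_1$ always belong to $\mathfrak G_\gamma$.

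The first coordinates of the observations from $P_v$ are i.i.d.\ uniform on $\{1,\dots,k\}$. They are distinct except with probability $n^2/(2k)=1/200$. When they are distinct, Lemma~\ref{lem:couple} shows that $v-u$ has at most $n$ nonzero entries, each bounded by $7R^2$. Hence $v-u\in B$. Moreover, given distinct first coordinates, the signs are independent and uniform after averaging over $v$. The marginal law of $Z$ is therefore within total variation $1/200$ of its law under $P=Q$.

Consider the following two experiments:
\[
\text{null: class }1+K_0,\ \ P=Q;\qquad\qquad\text{alternative: class }1+K_1,\ \ P=P_v .
\]
By Lemma~\ref{lem:key}, replacing $K_1$ by $K_0$ in the alternative changes the output with probability at most $1/200+1/10$. After this replacement, the class is independent of the data and has the same law in both experiments. The two laws of the output are thus within total variation $0.11$, and the error probabilities of any test based on the output sum to at least $0.89$.

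The variable $\|v\|^2$ has mean $R^2/3$ and variance $4R^4/(45k)$. By Chebyshev's inequality, $\|v\|^2\ge R^2/6$ except with probability $0.04$. Discarding the exceptional event and applying~\eqref{eq:test} with $a=R^2/6$ and $p=0.85$, we find that one of the experiments has average risk at least $cR^2$. Some realization of its class and of $P$ then has risk at least $cR^2$. This proves (b).

\medskip
\noindent{\bf Lower bound in part (c).} Let $R=c_0n^{-1/(2+\gamma)}$ and $m=\lceil2nR^2\rceil$. In the paired model with $k=m^2$, let $f_{\sigma\tau}$ have coordinates $R\sigma_j\tau_l$. Let $\G$ be the convex hull of $1$ and the functions $1+f_{\sigma\tau}$. Its entropy is at most $CR^\gamma m\,\delta^{-\gamma}$, and $R^\gamma m\le2c_0^{2+\gamma}+c_0^\gamma$. Hence $\G\in\mathfrak G_\gamma$ for small $c_0$, and Lemma~\ref{lem:rank} gives the claim. \qed

\subsection{Proofs of Theorems~\ref{thm:every} and~\ref{thm:relu}}

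Write $\rho=\rho_n$ and $\varepsilon=\varepsilon_n$. By (F3) and~\eqref{eq:hull}, there is a constant $c_1$ such that every enlargement of size $J$ satisfies
\begin{equation}\label{eq:enl}
H^n_\G(\delta)\le CV(c_1\delta)\log(4/\delta)+C\rho\log J/\delta^2,\qquad0<\delta\le1 .
\end{equation}

\noindent{\bf Theorem~\ref{thm:every}(a).} By~\eqref{eq:rho}, $V(\delta)/n\le\max\{\rho,\rho^2/\delta^2\}$. Since $\log J\le n\rho$, it follows that $H^n_\G(\delta)/n\le C\ell\rho^2/\delta^2$ for $1/n\le\delta\le\sqrt\rho$. Apply Lemma~\ref{lem:upper}(i) with $s=1/n$ and $t=\sqrt\rho$. The integral term is at most $C\ell^{3/2}\rho$, and the other terms are at most $C\ell\rho$.

\medskip
\noindent{\bf Theorem~\ref{thm:every}(c).} If $\delta>\varepsilon$, then $V(\delta)\le n\varepsilon^2$. Take $t=\max\{2\varepsilon/c_1,(\rho\log J/n)^{1/4}\}$, and note that $t\ge n^{-1/2}$. If $t>1$ the claim is trivial. Otherwise it follows from~\eqref{eq:enl} and Lemma~\ref{lem:upper}(iii).

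\medskip
\noindent{\bf Theorem~\ref{thm:every}(b).} Choose $\delta$ at which the minimum defining $\rho$ is at least $\rho/2$. Then $V(\delta)\ge2$. Put $k=\lfloor V(\delta)/2\rfloor\ge V(\delta)/3$ and $m=n/k\ge2$, so that
\begin{equation}\label{eq:rm}
\rho\le6/m,\qquad\rho\le4\delta/\sqrt m .
\end{equation}
Let $S$ be a set of $2k$ points with $\F|_S\supset[-\delta,\delta]^S$, and identify it with $\X_k$. Take $v,u$ from Lemma~\ref{lem:couple} with $R^2=c_0\rho/\ell$. For small $c_0$ we have $R\le1/4$ and $mR^2\le1$. Apply Lemma~\ref{lem:key} with $B=\F|_S$ and $J=10Tn\ge10T(k+1)$. The class $1+K_1$ is an enlargement of size $12Tn$, with $U=\{0,v,u_1,\dots,u_J\}$.

Given $v$, both $a_j+b_j$ and $a_j-b_j$ are sums of $n$ independent variables bounded by one, with total variance at most $m$. Their means are $m$ and $mv_j$. By Bernstein's inequality and a union bound, with probability at least $0.9$,
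\[
a_j+b_j\le Cm\ell,\qquad|a_j-b_j|\le mR+C\ell\sqrt m\qquad\text{for all }j .
\]
On this event, Lemma~\ref{lem:couple}, the bound $R\sqrt m\le1$ and~\eqref{eq:rm} give
\[
\max_j|v_j-u_j|\le CR^2\ell\sqrt m\le4Cc_0\delta\le\delta
\]
for small $c_0$, so that $v-u\in B$. The runs on $1+K_0$ and $1+K_1$ therefore agree with probability at least $0.8$.

It remains to show that the run on $1+K_0$ cannot locate $v$. The mutual information between $v$ and $Z$ is at most $n\E\|v\|^2=nR^2/3\le k/3$. A Euclidean ball of radius $x\sqrt k$ in $\R^k$ has volume at most $(x\sqrt{2\pi e})^k$. Hence, for any function $g$, the set $\{v:\|g-1-v\|\le R/300\}$ has prior probability at most $100^{-k}$. By (F4), the run on $1+K_0$ satisfies
\[
\Pr\big(\|\gh-1-v\|\le R/300\big)\le\frac{k/3+\log2}{k\log100}\le\frac14 .
\]
The run on $1+K_1$ thus has error greater than $R/300$ with probability at least $1/2$. Its risk on some realization of $1+K_1$ is at least $cR^2$. \qed

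\medskip
\noindent{\bf Theorem~\ref{thm:relu}.} The function $\psi$ is $1$-Lipschitz in each argument, so $H^n_{\G_\psi}(\delta)\le2H^n_\F(\delta/2)$. The upper bounds follow from (F3) and Lemma~\ref{lem:upper}(iii), with $t$ a constant multiple of $\varepsilon$.

For the lower bounds, choose $\delta$ with $\min\{V(\delta)/n,\delta^2\}\ge\varepsilon^2/2$. Put $m=\lfloor V(\delta)/2\rfloor\ge V(\delta)/3$ and $R^2=\min\{\delta^2,m/(2n)\}\ge\varepsilon^2/12$. Identify a set $S$ of $2m$ points on which $\F$ contains the $\delta$-cube with $\X_m$, and let $Q$ be uniform on $S\times S$. For $\sigma,\tau\in\{-1,1\}^m$, the class $\F|_S$ contains $(j,y)\mapsto Ry\sigma_j$ and $(l,y')\mapsto Ry'\tau_l$. Applying $\psi$ to these functions gives
\[
f_{\sigma\tau}\big((j,y),(l,y')\big)=Ryy'\sigma_j\tau_l .
\]
These functions have $Q$-mean zero and satisfy the hypothesis of Lemma~\ref{lem:rank}. Since $1\in\G_\psi$, the claim follows. \qed

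\section{Some extensions}\label{sec:ext}

\subsection{Other divergences and bracketing entropy}

Consider an $f$-divergence $D_\phi=P\phi(dQ/dP)$, where $\phi(1)=0$ and $\phi''$ is continuous and positive. The map $g\mapsto g\phi(1/g)$ is strongly convex on $[1/2,3/2]$, so $D_\phi\ge c_\phi\|g_0-1\|^2$. This is the only property of the KL divergence used in~\eqref{eq:test}. All our lower bounds for the divergence therefore hold for $D_\phi$.

The analysis in~\cite{NWJ} assumes a bound on bracketing entropy. Theorem~\ref{thm:entropy}(b) survives, up to a logarithm, under the stronger assumption that the entropy in the supremum norm is at most $\delta^{-\gamma}$. To see this, keep the construction and put $U=\{0,v,u_1,\dots,u_J\}$. By Hoeffding's inequality, each point of $\conv U$ is within $\delta$ in supremum norm of an average of $C\ell(R/\delta)^2$ points of $U$, for $\delta\le R$. Rounding toward zero to multiples of $\delta$ covers $B$ with at most $(2k+1)^{nr/\delta}$ points. The entropy of the two classes is thus at most
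\[
C\ell\big(R^\gamma\log|U|+nr^\gamma\big)\delta^{-\gamma}.
\]
Taking $R^2=c_0(n\ell)^{-1/\gamma}$ gives the lower bound $c(n\ell)^{-1/\gamma}$ for all $T\le\exp(\sqrt{n/\ell})$.

\subsection{The Gaussian sequence model}

Lemma~\ref{lem:key} does not depend on the sampling model. Suppose that we observe $Y=\theta+\xi$, where $\xi$ is standard Gaussian in $\R^N$ and $\theta$ lies in a compact convex set. The loss is $\|\widehat\theta-\theta\|_2^2$. Let $B_2$ be the Euclidean unit ball and let $w(A)=\E\sup_{a\in A}\langle a,\xi\rangle$. For a symmetric convex body $B$, define
\[
\rho(B)=\sup\{t^2:\ w(B\cap tB_2)\ge t^2\}.
\]
This fixed point gives the classical upper bound for least squares~\cite{Wainwright}. The minimax risk is instead the fixed point of the local entropy~\cite{Neykov23}. For $B=B_2$, the two have orders $\sqrt N$ and $1$.

\begin{theorem}\label{thm:gauss}
There is a universal constant $C_0$ with the following property. Let $B$ be a symmetric convex body, put $\rho=\rho(B)$, and suppose that $\log(TN+1)\le\rho$. Let $\mathcal K$ consist of the compact convex sets $K$ with $B\subset K\subset B+\conv U$, where $U$ has at most $C_0TN$ points of norm at most $C_0\sqrt\rho$. Then least squares has risk at most $C\rho$ on every $K\in\mathcal K$, and every $T$-stage $M$-estimator has risk at least $c\rho/\log(eN)$ on some $K\in\mathcal K$.
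\end{theorem}

\begin{proof}
The ratio $w(B\cap tB_2)/t$ is continuous and nonincreasing, and it equals $\sqrt\rho$ at $t=\sqrt\rho$. For $\theta\in K$ we have $K-\theta\subset2B+\conv(U-U)$. Hence, for $t\ge\sqrt\rho$,
\[
w\big((K-\theta)\cap tB_2\big)\le w\big(2B\cap(t+2C_0\sqrt\rho)B_2\big)+C\sqrt{\rho\log|U|}\le Ct\sqrt\rho .
\]
The bound for least squares in~\cite[Theorem 13.5]{Wainwright} gives the first claim.

For the second claim we construct a Gaussian prior, by the duality behind the $\ell$-position of a convex body~\cite{Pisier}. Let $B'=B\cap\sqrt\rho B_2$, with norm $\|\cdot\|_{B'}$. Let $b(\xi)$ maximize $\langle b,\xi\rangle$ over $B'$, and put $A=\E\,b(\xi)\xi^{\top}$. This matrix is the Hessian at zero of the convex function $x\mapsto\E\sup_{b\in B'}\langle b,x+\xi\rangle$, so it is symmetric and positive semidefinite. We have $\tr A=w(B')=\rho$, and Bessel's inequality gives $\tr A^2\le\E\|b(\xi)\|_2^2\le\rho$. By (F5), $\E\|A\xi\|_{B'}\le C\log(eN)$. We can therefore choose $\kappa=c/\log(eN)\le1/2$ so that $\Sigma=\kappa A$ satisfies $\E\|\Sigma\xi\|_{B'}\le0.01$.

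Let $\theta\sim N(0,\Sigma)$ and $u=\theta-\E[\theta\mid Y]$. Then $u$ is independent of $Y$ and has covariance $\Gamma=\Sigma(I+\Sigma)^{-1}$, with
\[
\tr\Gamma\ge\tr\Sigma-\tr\Sigma^2\ge\kappa\rho/2 .
\]
The vector $\theta-u$ is centered Gaussian with covariance $\Sigma^2(I+\Sigma)^{-1}\preceq\Sigma^2$. Thus $\E\|\theta-u\|_{B'}\le0.01$, and $\theta-u\in B$ with probability at least $0.99$. Apply Lemma~\ref{lem:key} with $v=\theta$ and $J=100T(N+1)$. The two runs agree except with probability $0.02$. Since $\Gamma\preceq I$ and $\tr\Gamma\le\tr\Sigma\le\rho$, Markov's inequality and Gaussian concentration show that $\theta,u_1,\dots,u_J$ all have norm at most $C_0\sqrt\rho$, except with probability $0.02$. On that event $K_1\in\mathcal K$.

By Anderson's inequality and the Paley--Zygmund inequality, the run on $K_0$ satisfies
\[
\Pr\big(\|\widehat\theta-\theta\|_2^2\ge\tfrac12\tr\Gamma\big)\ge\Pr\big(\|u\|_2^2\ge\tfrac12\tr\Gamma\big)\ge\tfrac1{12},
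\]
where we used $\E\|u\|_2^4\le3(\tr\Gamma)^2$. With probability at least $1/12-0.04>0.04$, therefore, $K_1\in\mathcal K$ and the run on $K_1$ has loss at least $\kappa\rho/4$. The event $K_1\in\mathcal K$ depends only on $(\theta,u_1,\dots,u_J)$, so conditioning on these variables completes the proof.
\end{proof}

\section{Conclusions}\label{sec:conc}

Beyond the Donsker threshold, convex risk minimization is not minimax, but it has the best rate of any estimator that uses the class only as a constraint. To improve on it in general, one must use more information about the class, such as a net or an approximating subspace. For rectified classes, even complete knowledge of the class does not make the divergence easier than the ratio. We have not treated the boundary case $\gamma=2$, and Theorems~\ref{thm:every}--\ref{thm:gauss} leave logarithmic gaps. A characterization of the minimax divergence risk for an arbitrary convex class remains open.

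\appendix

\section{Proof of Lemma~\ref{lem:couple}}\label{app:couple}

Given $Z$, the coordinates of $v$ are independent. The density of $v_j$ on $[-R,R]$ is proportional to $e^{L_j}$, where
\[
L_j(x)=(a_j-b_j)\operatorname{artanh}x+\tfrac12(a_j+b_j)\log(1-x^2).
\]
Let $F_j$ be its distribution function, and put $u_j=-R+2RF_j(v_j)$. Given $Z$, the vector $u$ is uniform on $[-R,R]^k$, so it is independent of $Z$.

For $R\le1/2$, the oscillation of $L_j$ on $[-R,R]$ is at most
\[
\omega_j=\tfrac83R|a_j-b_j|+\tfrac23R^2(a_j+b_j).
\]
The posterior density is at least $e^{-\omega_j}$ times the uniform density. Hence $F_j$ differs from the uniform distribution function $F$ by at most $1-e^{-\omega_j}\le\omega_j$. Since $v_j=-R+2RF(v_j)$, we obtain $|v_j-u_j|\le2R\omega_j$, which implies the claim.

\section{Proof of Lemma~\ref{lem:rank}}\label{app:rank}

We use the second moment method~\cite{IS}. Mix the alternatives uniformly over $(\sigma,\tau)$, and put $\lambda=nR^2/m^2$. Let $W$ and $W'$ be independent sums of $m$ random signs. The $\chi^2$ divergence of the mixture from the null satisfies
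\[
1+\chi^2=\E\big(1+R^2WW'/m^2\big)^n\le\E e^{\lambda WW'}\le\E e^{\lambda^2mW^2/2}\le(1-\lambda^2m^2)^{-1/2}\le2/\sqrt3 .
\]
The total variation distance is at most $\frac12\sqrt{\chi^2}\le1/5$. Apply~\eqref{eq:test} with $a=R^2$ and $p=4/5$.

\section{Proof of Lemma~\ref{lem:upper}}\label{app:upper}

Define
\[
d(g)=Q(g-g_0)-P\log\frac g{g_0},\qquad \nu(g)=(P_n-P)\log\frac g{g_0}-(Q_n-Q)(g-g_0).
\]
Taylor's formula gives $\frac19\|g-g_0\|^2\le d(g)\le3\|g-g_0\|^2$. Also $P\log^2(g/g_0)\le6\|g-g_0\|^2$.

\medskip
\noindent{\bf Part (i).} We use an offset process, as in~\cite{LRS}. For fixed $\bar g\in\G$, optimality of $\gh$ gives $d(\gh)\le d(\bar g)+\nu(\gh)-\nu(\bar g)$. Hence
\[
\tfrac12\E\,d(\gh)\le d(\bar g)+\E\sup_{g\in\G}\{\nu(g)-d(g)/2\}.
\]
With $\kappa=1/126$ we have $d(g)/2\ge\kappa\{P\log^2(g/g_0)+Q(g-g_0)^2\}$. It therefore suffices to bound $\E\sup_f\{(\mu_n-\mu)f-\kappa\mu f^2\}$ in two cases: $\mu=P$ with $f=\log(g/g_0)$, and $\mu=Q$ with $f=g_0-g$. In both cases $|f|\le2$, and the entropy at scale $2\delta$ is at most $H(\delta)$.

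Put $\varphi(f)=f+\kappa f^2/2$. This map is $2$-Lipschitz on $[-2,2]$, and
\[
(\mu_n-\mu)f-\kappa\mu f^2=(\mu_n-\mu)\varphi(f)-\tfrac\kappa2(\mu_n+\mu)f^2 .
\]
By symmetrization with random signs $\epsilon_i$, the expected supremum is at most
\[
2\E\sup_f\Big\{\frac1n\sum_i\epsilon_i\varphi(f(X_i))-\frac\kappa2\mu_nf^2\Big\}.
\]
Condition on the sample, and let $\bar f$ be the center nearest to $f$ in a $2t$-cover with values in $[-2,2]$. Since $\mu_nf^2\ge\frac12\mu_n\bar f^2-4t^2$, the last supremum is at most
\[
\max_{\bar f}\Big\{\frac1n\sum_i\epsilon_i\varphi(\bar f(X_i))-\frac\kappa4\mu_n\bar f^2\Big\}+2\kappa t^2+\sup_f\frac1n\sum_i\epsilon_i\big(\varphi(f)-\varphi(\bar f)\big)(X_i).
\]
Each variable in the maximum has moment generating function at most one at $\kappa n/8$. The expected maximum is thus at most $8H(t)/(\kappa n)$. The class in the final term has radius at most $4t$, and its entropy at scale $4\delta\le4t$ is at most $2H(\delta)$. Fact (F2) completes the proof.

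\medskip
\noindent{\bf Part (ii).} If $g_0\in\G$, then $|\Dh-D|\le\sup_g|(P_n-P)\log g|+\sup_g|(Q_n-Q)g|$. Apply symmetrization and (F2).

\medskip
\noindent{\bf Part (iii).} We follow the empirical net construction of~\cite{RST}. We may assume that $n\ge3$. Split each sample into three parts of size $m=\lfloor n/3\rfloor$. From the first part, form a $2t$-cover $\G'\subset\G$ in $L_2(Q_m)$ with at most $e^{H(t)}$ elements. We claim that
\begin{equation}\label{eq:iso}
\E\sup_{h\in\G-g_0}\{Qh^2-12Q_mh^2\}\le24t^2+4H(t)/m .
\end{equation}
Replace $Q$ by an independent empirical measure $Q'_m$, which can only increase the expectation. Cover $\G-g_0$ at scale $t$ in $L_2((Q_m+Q'_m)/2)$, with centers $\bar h$ bounded by one. For the center nearest to $h$,
\[
Q'_mh^2-12Q_mh^2\le2(Q'_m\bar h^2-3Q_m\bar h^2)+24t^2 .
\]
Now swap the $i$th points of the two samples independently at random, which leaves the cover unchanged. The bracket becomes $m^{-1}\sum_i\{2\epsilon_i(z'_i-z_i)-(z_i+z'_i)\}$, where $z_i,z'_i\in[0,1]$ are the values of $\bar h^2$. Its moment generating function at $m/2$ is at most one. This proves~\eqref{eq:iso}.

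By~\eqref{eq:iso}, $\E\min_{g\in\G'}\|g-g_0\|^2\le C\{t^2+H(t)/n\}$. Apply E1 over the finite class $\G'$ to the second part of the data. Part (i), with its parameters $s$ and $t$ tending to zero, gives the bound on the ratio risk. Finally, compute $\Dh$ from this $\gh$ on the third part. Given $\gh$, it has mean $D-d(\gh)$ and variance at most $C/n$.

\section{Results from empirical process theory and convexity}\label{app:facts}

Facts (F1) and (F2) can be found in~\cite{Wainwright,RST}.

\begin{enumerate}
\item[(F1)] \emph{Sudakov's inequality.} A subset $A$ of Euclidean space can be covered by at most $\exp(Cw(A)^2/\delta^2)$ balls of radius $\delta$. Also $w(\conv A)=w(A)$.

\item[(F2)] \emph{Dudley's inequality.} If a class $A$ has radius at most $t$ in $L_2(\mu_n)$, then for $0<s\le t$,
\[
\E_\epsilon\sup_{f\in A}\frac1n\sum_i\epsilon_if(X_i)\le C\Big\{s+\frac1{\sqrt n}\int_s^t\sqrt{\log N(\delta,A,\mu_n)}\,d\delta\Big\}.
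\]

\item[(F3)] \emph{Mendelson and Vershynin}~\cite{MV}. For a class bounded by one, any probability measure $\mu$ and $0<\delta<1$, the $L_2(\mu)$ entropy at scale $\delta$ is at most $C\log(2/\delta)$ times the fat-shattering dimension at scale $c\delta$. A symmetric convex class that shatters a set at scale $\delta$ contains the cube of half-width $\delta/2$ on that set. Hence $H^n_\F(\delta)\le CV(c\delta)\log(2/\delta)$.

\item[(F4)] \emph{Fano's inequality}~\cite{DW}. If every ball of radius $x$ has prior probability at most $p<1$, then any estimator is within distance $x$ of the parameter with probability at most $(I+\log2)/\log(1/p)$. Here $I$ is the mutual information between the parameter and the data.

\item[(F5)] \emph{Pisier's $K$-convexity bound}~\cite{Pisier}. For any norm $|\cdot|$ on $\R^N$ and any square-integrable $b:\R^N\to\R^N$, the matrix $A=\E\,b(\xi)\xi^\top$ satisfies $(\E|A\xi|^2)^{1/2}\le C\log(eN)\,(\E|b(\xi)|^2)^{1/2}$.
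\end{enumerate}

\end{document}
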